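\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof for discontinuous Venttsel problems]{A short proof of strong solvability for Venttsel problems with discontinuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Apushkinskaya, Nazarov, Palagachev and Softova on strong solvability of quasilinear Venttsel problems with \textit{VMO} principal coefficients, including the linear and quasilinear \textit{a~priori} estimates behind it. No H\"older estimate or maximum principle for the Venttsel problem is used, and the sign condition on the normal derivative term is removed.
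\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This note concerns the quasilinear Venttsel problem
\begin{equation}\label{QP}
\begin{aligned}
-a^{ij}(x,u)D_iD_ju+a(x,u,Du)&=0 &&\text{a.e. in }\Omega,\\
-\alpha^{ij}(x,u)d_id_ju+\alpha(x,u,Du)&=0 &&\text{a.e. on }\bd,
\end{aligned}
\end{equation}
where $d_i$ are tangential derivatives. The principal coefficients have \textit{vanishing mean oscillation} in $x$, and the lower-order terms may grow quadratically in the gradient. The second equation is coupled to the first through the normal derivative $\partial_\n u$.

Boundary conditions of this kind were introduced by Venttsel \cite{V59}. Luo \cite{Lu91} began the quasilinear theory, and the results for continuous principal coefficients are surveyed in \cite{AN00}. For \textit{VMO} coefficients, the Dirichlet problem was solved by Chiarenza, Frasca and Longo \cite{CFL93} in the linear case and by Palagachev \cite{P95} in the quasilinear one.

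The Venttsel problem with \textit{VMO} coefficients was treated by Apushkinskaya, Nazarov, Palagachev and Softova \cite{ANPS}. Their main existence result, Theorem~4.6, says that \eqref{QP} is solvable in $W^2_n(\Omega)\cap W^2_{n-1}(\bd)$ once the solutions of a natural homotopy are uniformly bounded. It rests on a linear coercive estimate (their Theorem~3.1) and a gradient estimate (their Theorem~4.2). The gradient estimate requires two results from \cite{AN95} that are specific to the Venttsel condition: a H\"older estimate up to the boundary and an Aleksandrov-type estimate. These feed a continuation argument of Amann and Crandall \cite{AC78}, each step of which solves an auxiliary nonlinear problem. The parabolic sequel \cite{ANPS23} follows the same scheme. A known alternative to continuation is to interpolate with the H\"older norm, as in \cite{Go23}. For \eqref{QP}, however, that leaves the difficulty inside the H\"older estimate of \cite{AN95}.

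\smallskip

We prove all three theorems with neither the results of \cite{AN95} nor the continuation argument. The point is that a bounded solution of
\[
|a^{ij}(x,u)D_iD_ju|\le\mu|Du|^2+f
\]
obeys a Sobolev estimate that is \textit{linear} in the norm of $f$, despite the quadratic term (Proposition~\ref{key}). All terms of linear growth, the coupling term among them, can therefore be put on the right-hand side and absorbed, exactly as for a linear problem. Two lemmas give this estimate. Lemma~\ref{interp} applies the interior weak Harnack inequality at a radius adapted to $f$ at each point. Lemma~\ref{freeze} freezes the coefficients by a partition of unity in the \textit{values} of $u$, so that no modulus of continuity of $u$ is needed. Existence then takes one fixed point argument, in which only the principal parts are inverted.

Several ingredients are borrowed. The absorption of $\partial_\n u$ is the ``Munchhausen trick'' used in \cite{ANPS}, and compactness of the lower-order terms is observed in \cite{ANPS,ANPS23}; our linear section only condenses those arguments. In Lemma~\ref{interp}, the exponential substitution is classical \cite{Tr80}, the variable radius is modelled on Shen's critical radius \cite{Sh95}, and the pointwise inequality is of the type found in \cite{Ka94,MS99}.

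\smallskip

Section~\ref{sec2} lists the classical facts we use and proves Lemma~\ref{interp}. The linear problem occupies Section~\ref{sec3} and the quasilinear one Section~\ref{sec4}. Section~\ref{sec5} comments on the hypotheses.

\section{Auxiliary results}\label{sec2}

\subsection{Notation and conventions}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with $\bd\in\mathcal C^{1,1}$ and outward unit normal $\n$. Repeated indices are summed, $d_i=D_i-\n_i\n_jD_j$, and $\xi^*=\xi-(\xi\cdot\n)\n$. We write $\|\cdot\|_{s,E}$ for the norm of $L^s(E)$. For exponents with
\begin{equation}\label{pq}
q>1,\qquad 1<p\le\frac{nq}{n-1}<p^*:=\frac{np}{(n-p)_+},
\end{equation}
we set
\[
V=V_{p,q}=\{u\in W^2_p(\Omega):\ u|_{\bd}\in W^2_q(\bd)\},\qquad Y=L^p(\Omega)\times L^q(\bd).
\]
Both are reflexive Banach spaces under the sum of the two norms. For $u\in V$, $\|u\|_Y$ means $\|u\|_{p,\Omega}+\|u\|_{q,\bd}$.

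The \textit{VMO}-modulus of a function is the supremum of its mean oscillations over balls of radius at most $r$, intersected with $\Omega$ or $\bd$. The function is in \textit{VMO} if this tends to $0$ with $r$.

A symmetric matrix $A$ is \textit{$\nu$-elliptic} if $\nu|\xi|^2\le A^{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2$ for all $\xi$. For a matrix $(\alpha^{ij})$ on $\bd$ this is required only for $\xi\perp\n$. As in \cite[Section~4]{ANPS}, we regard all the entries $\alpha^{ij}$ as bounded; Section~\ref{sec5} shows that this is no restriction. In a chart of $\bd$ we have $d_i=t_i^kD_k$ with Lipschitz $t_i^k$, so that
\begin{equation}\label{chart}
\alpha^{ij}d_id_ju=A^{kl}D_kD_lu+e^kD_ku,\qquad A^{kl}=\alpha^{ij}t_i^kt_j^l,\quad |e|\le C|(\alpha^{ij})|.
\end{equation}
The matrix $A$ inherits uniform ellipticity and the \textit{VMO} property from $(\alpha^{ij})$.

We denote by $\Lambda^s_m$ the Orlicz space of those $w$ for which $w\,(\log(1+|w|))^{1-1/m}\in L^s$. If $X$ is $L^s$ or $\Lambda^s_m$, $s<\infty$, the \textit{modulus} of $w\in X$ is the function $k\mapsto\|w\mathbf 1_{\{|w|>k\}}\|_X$. It tends to $0$ as $k\to\infty$. This is the form in which the ``moduli of continuity'' enter the constants of \cite{ANPS}.

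All constants may depend on $n$, $p$, $q$, $\nu$, the diameter of $\Omega$ and the $\mathcal C^{1,1}$ character of $\bd$.

\subsection{Classical facts}
Besides the Sobolev, Rellich and trace theorems, the Hardy--Littlewood maximal theorem and basic Fredholm theory, we use the following.

\smallskip
\textbf{(F1)} \cite{CFL93} Let $G\subset\R^m$, $m\ge3$, be a bounded $\mathcal C^{1,1}$ domain, let $A\in\textit{VMO}$ be $\nu$-elliptic, and let $1<s<\infty$. Then $A^{ij}D_iD_j$ maps $\{v\in W^2_s(G):v|_{\partial G}=0\}$ isomorphically onto $L^s(G)$, and on this space
\[
\|v\|_{W^2_s(G)}\le C\big(\|A^{ij}D_iD_jv\|_{s,G}+\|v\|_{s,G}\big).
\]
The constant depends on $A$ only through $\nu$ and the \textit{VMO}-modulus. For $m=2$ we need only the estimate for compactly supported $v$, which follows by adding a dummy variable.

\smallskip
\textbf{(F2)} (Weak Harnack inequality \cite[Theorem~9.22]{GT}.) Let $A$ be measurable and $\nu$-elliptic in $B_{2r}\subset\R^m$. If $0\le W\in W^2_m(B_{2r})$ and $A^{ij}D_iD_jW\le h$, then
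\[
\Big(\frac1{|B_r|}\int_{B_r}W^s\Big)^{1/s}\le C\Big(\inf_{B_r}W+r\|h\|_{m,B_{2r}}\Big)
\]
with $s,C>0$ depending only on $m$ and $\nu$.

\smallskip
\textbf{(F3)} (Strong maximum principle \cite[Theorem~9.6]{GT}.) For such $A$ and bounded $e$, a nonconstant $W^2_m$ solution of $A^{ij}D_iD_jw+e^iD_iw=w$ in a ball of $\R^m$ has no nonnegative interior maximum.

\smallskip
\textbf{(F4)} \cite[Sections~10.5--10.6 and~15]{BIN} In dimension $m\geq 2$, the space $W^1_m$ embeds in $\exp L^{m/(m-1)}$. The trace maps $W^1_n(\Omega)$ boundedly into $\exp L^{n/(n-1)}(\bd)$. Also $\|Dv\|_{2n,\Omega}^2\le C\|v\|_{\infty,\Omega}\|v\|_{W^2_n(\Omega)}$.

\smallskip
\textbf{(F5)} Under \eqref{pq}, $W^2_q(\bd)$ embeds in $W^{2-1/p}_p(\bd)$ \cite[Section~2.8.1]{Tri}, which is the trace space of $W^2_p(\Omega)$ \cite[Theorem~1.5.1.2]{Gr}. By (F1), the harmonic function $Hu$ with the same trace as $u\in V$ therefore satisfies $\|Hu\|_{W^2_p(\Omega)}\le C\|u\|_{W^2_q(\bd)}$.

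\smallskip
\textbf{(F6)} (Leray--Schauder theorem \cite[Theorem~11.3]{GT}.) A continuous compact self-map $\mathcal T$ of a Banach space has a fixed point if the solutions of $u=\sigma\mathcal Tu$, $0\le\sigma\le1$, form a bounded set.

\subsection{An interpolation result}
The next lemma is purely interior, and its coefficients are only measurable. What matters is that the norm of $h$ appears to the first power.

\begin{lemma}\label{interp}
Let $A$ be measurable and $\nu$-elliptic in $B_2\subset\R^m$, $m\ge2$, and let $0\le h\in L^m(B_2)$. Suppose that $v\in W^2_m(B_2)$ satisfies
\[
|v|\le M,\qquad |A^{ij}D_iD_jv|\le\mu|Dv|^2+h\quad\text{a.e.}
\]
Then for every $\eps>0$,
\[
\|Dv\|_{2m,B_1}^2\le\eps\|D^2v\|_{m,B_2}+C(\eps,m,\nu,\mu,M)\big(1+\|h\|_{m,B_2}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\mu>0$ and, after adding a constant to $h$, that $h\ge|B_1|^{-1/m}$. For each $x\in\overline{B_1}$ there is then a unique $R(x)\in(0,1]$ with
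\[
R(x)\,\|h\|_{m,B(x)}=1,\qquad B(x):=B_{R(x)}(x).
\]
The function $R$ is continuous, because $r\|h\|_{m,B_r(x)}$ is continuous in $(x,r)$ and strictly increasing in $r$.

\smallskip
\textit{Step 1.} We claim that
\begin{equation}\label{radius}
\|R^{-2}\|_{m,B_1}\le C\|h\|_{m,B_2}.
\end{equation}
Choose $x_1,x_2,\dots$ in turn, letting $x_k$ minimize $R$ on the compact set of those $x\in\overline{B_1}$ whose open ball $B(x)$ misses $B(x_1),\dots,B(x_{k-1})$. The process stops, since $\min R>0$. Given $x$, take the first $k$ for which $B(x)$ meets $B(x_k)$. Then $R(x_k)\le R(x)$, and so $R(x_k)+|x-x_k|\le3R(x)$. Hence
\[
\int_{B_1}R^{-2m}\le\sum_k\int_{\R^m}\frac{3^{2m}\,dx}{(R(x_k)+|x-x_k|)^{2m}}
=C\sum_kR(x_k)^{-m}=C\sum_k\int_{B(x_k)}h^m.
\]
The balls $B(x_k)$ are disjoint, and \eqref{radius} follows.

\smallskip
\textit{Step 2.} Fix $x$, and let $\omega(r)$ be the oscillation of $v$ on $B_r(x)$. We claim that for every $\delta>0$ there is $\theta=\theta(\delta,m,\nu,\mu,M)\in(0,1)$ with
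\begin{equation}\label{osc}
\omega(\theta R(x))\le\delta.
\end{equation}
Let $2r\le R(x)$. The functions $v-\inf_{B_{2r}(x)}v$ and $\sup_{B_{2r}(x)}v-v$ add up to $\omega(2r)$. One of them, say $w$, is thus at least $\omega(2r)/2$ on half of $B_r(x)$. Put $\lambda=\mu/\nu$ and $W=(1-e^{-\lambda w})/\lambda$. In $B_{2r}(x)$ we have $e^{-2\lambda M}w\le W\le w$ and
\[
A^{ij}D_iD_jW=e^{-\lambda w}\big(A^{ij}D_iD_jw-\lambda A^{ij}D_iwD_jw\big)\le h.
\]
By (F2), with some $\kappa=\kappa(m,\nu,\mu,M)\in(0,1)$,
\[
\kappa\,\omega(2r)\le\inf_{B_r(x)}w+r\|h\|_{m,B_{2r}(x)}\le\omega(2r)-\omega(r)+r/R(x).
\]
So the numbers $\omega_j=\omega(2^{-j}R(x))$ satisfy $\omega_0\le2M$ and $\omega_j\le(1-\kappa)\omega_{j-1}+2^{-j}$. This gives \eqref{osc}.

\smallskip
\textit{Step 3.} Let $S$ be the maximal function of $|D^2v|\mathbf 1_{B_2}$. Let $x\in B_1$ be a Lebesgue point of $Dv$ with $S(x)<\infty$, and let $r\le1$. By the divergence theorem, the mean of $Dv$ over $B_r(x)$ has length at most $m\,\omega(r)/r$. By the Poincar\'e inequality, its means over $B_\rho(x)$ and $B_{\rho/2}(x)$ differ by at most $C\rho S(x)$. Summing over $\rho=2^{-j}r$ gives
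\[
|Dv(x)|\le C(m)\big(rS(x)+\omega(r)/r\big).
\]
Take $r=\min\{\theta R(x),(\delta/S(x))^{1/2}\}$. Then \eqref{osc} yields
\[
|Dv(x)|^2\le C(m)\big(\delta S(x)+\delta^2\theta^{-2}R(x)^{-2}\big).
\]
Now take norms in $L^m(B_1)$, apply the maximal theorem and \eqref{radius}, and choose $\delta$ small in terms of $\eps$ and $m$.
\end{proof}

\section{The linear Venttsel problem}\label{sec3}

Consider the operators
\[
\CL=-a^{ij}D_iD_j+b^iD_i+c\quad\text{in }\Omega,\qquad
\CB=-\alpha^{ij}d_id_j+\beta^{*i}d_i+\beta_0\partial_\n+\gamma\quad\text{on }\bd.
\]
We assume that
\begin{equation}\label{L}
(a^{ij})\in\textit{VMO}\,(\Omega)\ \text{ and }\ (\alpha^{ij})\in\textit{VMO}\,(\bd)\ \text{ are $\nu$-elliptic},\tag{L}
\end{equation}
and that each lower-order coefficient lies in the space given by the table
\begin{equation}\label{T}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc}
 &\text{threshold}&\text{below it}&\text{at it}&\text{above it}\\ \hline
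b^i&p=n&L^n&\Lambda^p_n&L^p\\
c&p=n/2&L^{n/2}&\Lambda^p_n&L^p\\
\beta^{*i}&q=n-1&L^{n-1}&\Lambda^q_{n-1}&L^q\\
\gamma&q=(n-1)/2&L^{(n-1)/2}&\Lambda^q_{n-1}&L^q\\
\beta_0&p=n&L^\ell&\Lambda^q_n&L^q
\end{array}\tag{T}
\end{equation}
where $\frac1\ell=\frac1q-\frac{n}{(n-1)p^*}$. These are conditions (L1)--(L4) and (B1)--(B5) of \cite{ANPS}. The following statement contains Theorems~3.1 and~3.4 of that paper.

\begin{thm}\label{linear}
Assume \eqref{pq}, \eqref{L} and \eqref{T}. Then
\[
\|u\|_V\le C\big(\|\CL u\|_{p,\Omega}+\|\CB u\|_{q,\bd}+\|u\|_Y\big)\qquad\text{for all }u\in V.
\]
Here $C$ depends on the coefficients only through $\nu$, the \textit{VMO}-moduli in \eqref{L} and the moduli in \eqref{T}. Moreover, $(\CL,\CB)\colon V\to Y$ is Fredholm of index zero, so it is an isomorphism whenever it is injective.
\end{thm}

We treat separately the principal part $\CP u=(-a^{ij}D_iD_ju,\ u-\alpha^{ij}d_id_ju)$ and the remaining terms.

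\begin{lemma}\label{principal}
Assume \eqref{pq} and \eqref{L}. There is $N$, depending on the coefficients only through $\nu$ and the \textit{VMO}-moduli, such that for $u\in V$
\begin{align}
\|u\|_{W^2_q(\bd)}&\le N\big(\|\alpha^{ij}d_id_ju\|_{q,\bd}+\|u\|_{q,\bd}\big),\label{Pb}\\
\|u\|_{W^2_p(\Omega)}&\le N\big(\|a^{ij}D_iD_ju\|_{p,\Omega}+\|u\|_{p,\Omega}+\|u\|_{W^2_q(\bd)}\big).\label{Pi}
\end{align}
The operator $\CP\colon V\to Y$ is Fredholm of index zero. If $q=n-1$, it is an isomorphism.
\end{lemma}

\begin{proof}
For \eqref{Pb}, apply (F1) in charts to $\zeta u$, where $\zeta$ runs through a partition of unity on $\bd$, and absorb the first-order terms by interpolation. For \eqref{Pi}, apply (F1) to $u-Hu$ and use (F5).

By (F1) and (F5), the map $u\mapsto(-a^{ij}D_iD_ju,\,u|_{\bd})$ is an isomorphism of $V$ onto $L^p(\Omega)\times W^2_q(\bd)$. It is therefore enough to prove the last two assertions for $Q_1$, where
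\[
Q_t=1-\big(t\alpha^{ij}+(1-t)\delta^{ij}\big)d_id_j\colon\ W^2_q(\bd)\to L^q(\bd),\qquad 0\le t\le1.
\]
By \eqref{Pb}, every $Q_t$ has closed range and finite-dimensional kernel. Its index is thus independent of $t$. The index is zero because $Q_0=1-\Delta_{\bd}$ is an isomorphism, by the Lax--Milgram lemma and local regularity \cite[Theorem~8.8, Lemma~9.16]{GT}.

Finally, let $q=n-1$ and $Q_1w=0$. On each component of $\bd$, either $w$ or $-w$ has a nonnegative maximum. By \eqref{chart} and (F3), $w$ is constant there, and the equation gives $w=0$.
\end{proof}

\begin{lemma}\label{lower}
Assume \eqref{pq}. Let $w$ lie in the space $X$ prescribed by a row of \eqref{T}, and let $Tu$ be the corresponding factor $Du$, $u$, $du$, $u|_{\bd}$ or $\partial_\n u$. Let $L^s$ be $L^p(\Omega)$ for the first two rows and $L^q(\bd)$ for the others. Then $u\mapsto wTu$ is compact from $V$ to $L^s$, and
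\[
\|wTu\|_s\le\eps\|u\|_V+C_\eps\|u\|_Y\qquad\text{for every }\eps>0,
\]
where $C_\eps$ depends on $w$ only through its modulus in $X$.
\end{lemma}

\begin{proof}
Below the threshold, $T$ maps $V$ into the Lebesgue space with the limiting Sobolev or trace exponent. Above it, $T$ maps $V$ into $L^\infty$. At the threshold, where $X=\Lambda^s_m$, (F4) puts $|Tu|^s$ in $\exp L^{1/t}$ with $t=s(1-1/m)$, and $|w|^s$ lies in the complementary space $L\log^tL$. In each case H\"older's inequality gives $\|wTu\|_s\le C\|w\|_X\|u\|_V$.

Hence $w\mathbf 1_{\{|w|\le k\}}T\to wT$ in operator norm, at a rate given by the modulus of $w$. This reduces the lemma to bounded $w$, and so to $w=1$. In that case it is the compactness of the subcritical embeddings and traces, with the associated interpolation inequalities. For $\partial_\n u$, subcriticality is the condition $nq/(n-1)<p^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
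Estimates \eqref{Pb} and \eqref{Pi} give $\|u\|_V\le C(\|\CP u\|_Y+\|u\|_Y)$. By Lemma~\ref{lower}, the operator $K=(\CL,\CB)-\CP$ is compact and $\|Ku\|_Y\le\eps\|u\|_V+C_\eps\|u\|_Y$. So $K$ can be absorbed in the estimate, and it does not change the index.
\end{proof}

\section{The quasilinear Venttsel problem}\label{sec4}

From now on $p=n$ and $q=n-1$, so that $V=V_{n,n-1}\subset\mathcal C(\overline\Omega)$. The data $a^{ij}$, $\alpha^{ij}$, $a$, $\alpha$ of \eqref{QP} are Carath\'eodory functions. On the principal coefficients we assume the following, for every $M>0$:
\begin{gather}
\begin{gathered}
(a^{ij}(\cdot,z))\text{ and }(\alpha^{ij}(\cdot,z))\text{ satisfy \eqref{L}, and their}\\
\text{\textit{VMO}-moduli tend to zero uniformly in }|z|\le M;
\end{gathered}\tag{Q1}\label{Q1}\\[4pt]
\begin{gathered}
|a^{ij}(x,z)-a^{ij}(x,z')|,\ |\alpha^{ij}(x,z)-\alpha^{ij}(x,z')|\le\tau_M(|z-z'|)\\
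\text{for }|z|,|z'|\le M,\text{ with $\tau_M$ nondecreasing and }\tau_M(0+)=0.
\end{gathered}\tag{Q2}\label{Q2}
\end{gather}
The lower-order terms satisfy, with a constant $\mu\ge0$ and a nondecreasing function $\eta$,
\begin{equation}\label{Q3}
\begin{aligned}
|a(x,z,\xi)|&\le\eta(|z|)\big(\mu|\xi|^2+b(x)|\xi|+\Phi(x)\big),\\
|\alpha(x,z,\xi)|&\le\eta(|z|)\big(\mu|\xi^*|^2+\beta(x)|\xi^*|+\beta_0(x)|\xi\cdot\n|+\Theta(x)\big).
\end{aligned}\tag{Q3}
\end{equation}
Here $b$, $\Phi$, $\beta$, $\beta_0$, $\Theta$ are nonnegative, and
\begin{equation}\label{Q4}
\begin{gathered}
b\in\Lambda^n_n(\Omega),\qquad\Phi\in L^n(\Omega),\\
\beta\in\Lambda^{n-1}_{n-1}(\bd),\qquad\beta_0\in\Lambda^{n-1}_n(\bd),\qquad\Theta\in L^{n-1}(\bd).
\end{gathered}\tag{Q4}
\end{equation}

These are the hypotheses of \cite[Section~4]{ANPS}, with one weakened. That paper assumes the bound on $\alpha$ for $\xi\perp\n$, together with weak differentiability in $\xi$ and $0\le\alpha_{\xi_i}\n_i\le\eta(|z|)\beta_0$. Integration from $\xi^*$ to $\xi$ then gives \eqref{Q3}. We need neither the differentiability nor the sign.

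As in \cite{ANPS}, we embed \eqref{QP} in the family, with $0\le\sigma\le1$,
\begin{equation}\label{family}
\begin{aligned}
-a^{ij}(x,u)D_iD_ju+\sigma a(x,u,Du)&=0&&\text{a.e. in }\Omega,\\
-\alpha^{ij}(x,u)d_id_ju+(1-\sigma)u+\sigma\alpha(x,u,Du)&=0&&\text{a.e. on }\bd.
\end{aligned}
\end{equation}
In this section constants may also depend on $M$, $\mu$, $\tau_M$ and the \textit{VMO}-moduli in \eqref{Q1}. The next estimate contains \cite[Theorem~4.2]{ANPS}.

\begin{thm}\label{apriori}
Assume \eqref{Q1}--\eqref{Q4}. If $u\in V$ solves \eqref{family} and $|u|\le M$, then
\[
\|u\|_V+\|Du\|_{2n,\Omega}^2+\|du\|_{2(n-1),\bd}^2\le C\big(1+\|\Phi\|_{n,\Omega}+\|\Theta\|_{n-1,\bd}\big).
\]
The constant depends in addition on $\eta(M)$ and the moduli of $b$, $\beta$, $\beta_0$, but not on $\sigma$.
\end{thm}

The proof begins by freezing the variable $z$. Put
\[
J(u)=\|u\|_{W^2_q(\bd)}+\|du\|_{2q,\bd}^2 .
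\]

\begin{lemma}\label{freeze}
Assume \eqref{Q1} and \eqref{Q2}. Every $u\in V$ with $|u|\le M$ satisfies
\begin{align}
\|u\|_{W^2_q(\bd)}&\le C\big(1+\|\alpha^{ij}(\cdot,u)d_id_ju\|_{q,\bd}+\|du\|^2_{2q,\bd}\big),\label{Fb}\\
\|u\|_{W^2_n(\Omega)}&\le C\big(1+\|a^{ij}(\cdot,u)D_iD_ju\|_{n,\Omega}+\|Du\|^2_{2n,\Omega}+J(u)\big).\label{Fi}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Q1}, one constant $N$ in Lemma~\ref{principal} serves for all the coefficients $a^{ij}(\cdot,z)$, $\alpha^{ij}(\cdot,z)$ with $|z|\le M$. Fix $\delta>0$ with $nN\tau_M(\delta)\le\frac12$. Take finitely many smooth functions $\chi_k\ge0$ whose sum is $1$ on $[-M,M]$, each supported within distance $\delta$ of a point $z_k\in[-M,M]$. Let $\phi_k$ be a primitive of $\chi_k$. Then $\phi_k(u)\in V$ and
\[
D_iD_j\phi_k(u)=\chi_k(u)D_iD_ju+\chi_k'(u)D_iuD_ju.
\]
The same identity holds with $d$ in place of $D$, so $\|\phi_k(u)\|_{W^2_q(\bd)}\le C(1+J(u))$. Applying \eqref{Pi} to $\phi_k(u)$, with coefficients $a^{ij}(\cdot,z_k)$, gives
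\[
\|\chi_k(u)D^2u\|_{n,\Omega}\le N\|\chi_k(u)a^{ij}(\cdot,z_k)D_iD_ju\|_{n,\Omega}+C\big(1+\|Du\|_{2n,\Omega}^2+J(u)\big).
\]
Wherever $\chi_k(u)\ne0$ we have $|u-z_k|\le\delta$. Replacing $z_k$ by $u$ on the right thus costs at most $\frac12\|\chi_k(u)D^2u\|_{n,\Omega}$, which we absorb. Summation over $k$ gives \eqref{Fi}. The same computation on $\bd$, with \eqref{Pb} in place of \eqref{Pi} and hence without $J(u)$, gives \eqref{Fb}.
\end{proof}

\begin{prop}\label{key}
Assume \eqref{Q1} and \eqref{Q2}. Let $u\in V$, $|u|\le M$, and suppose that
\[
|a^{ij}(x,u)D_iD_ju|\le\mu|Du|^2+f\ \text{ in }\Omega,\qquad
|\alpha^{ij}(x,u)d_id_ju|\le\mu|du|^2+g\ \text{ on }\bd
\]
almost everywhere, where $(f,g)\in Y$ and $f,g\ge0$. Then
\[
\|u\|_V+\|Du\|_{2n,\Omega}^2+\|du\|_{2q,\bd}^2\le CF,\qquad F:=1+\|f\|_{n,\Omega}+\|g\|_{q,\bd},
\]
with $C$ independent of $u$, $f$ and $g$.
\end{prop}

\begin{proof}
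\textit{Step 1.} Take finitely many charts of $\bd$, defined on $B_2\subset\R^{n-1}$, such that the images of $B_1$ cover $\bd$. The first-order term in \eqref{chart} is at most $|Du|^2+C$. So Lemma~\ref{interp} applies in each chart, with $m=q$, $h=g+C$ and new values of $\nu$ and $\mu$. Summing over the charts,
\[
\|du\|_{2q,\bd}^2\le\eps\|u\|_{W^2_q(\bd)}+C_\eps F.
\]
On the other hand, \eqref{Fb} gives $\|u\|_{W^2_q(\bd)}\le C(F+\|du\|_{2q,\bd}^2)$. For small $\eps$ these two bounds yield $J(u)\le CF$.

\smallskip
\textit{Step 2.} Let $\psi=Hu$. Then $|\psi|\le M$, so (F4), (F5) and Step~1 give
\begin{equation}\label{psi}
\|\psi\|_{W^2_n(\Omega)}+\|D\psi\|_{2n,\Omega}^2\le CF.
\end{equation}
The function $v=u-\psi$ vanishes on $\bd$ and satisfies $|v|\le2M$ and
\[
|a^{ij}(x,u)D_iD_jv|\le2\mu|Dv|^2+h,\qquad h=f+2\mu|D\psi|^2+C|D^2\psi|.
\]
By \eqref{psi}, $\|h\|_{n,\Omega}\le CF$.

Near a boundary point, flatten $\bd$. As in Step~1, this preserves the form of the inequality. Then extend $v$ oddly across the flat boundary. Extend the coefficients with exactly one index equal to $n$ oddly, and the other coefficients and $h$ evenly. The extended $v$ is in $W^2_n$ because its trace is zero, and it satisfies the same inequality in a full ball, with measurable elliptic coefficients.

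We apply Lemma~\ref{interp} with $m=n$ in finitely many such balls and interior balls. Summing, and using \eqref{psi} to return from $v$ to $u$, we obtain
\[
\|Du\|_{2n,\Omega}^2\le\eps\|u\|_{W^2_n(\Omega)}+C_\eps F.
\]
By \eqref{Fi} and Step~1, $\|u\|_{W^2_n(\Omega)}\le C(F+\|Du\|_{2n,\Omega}^2)$. A small $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}]
By \eqref{Q3}, Proposition~\ref{key} applies with $\eta(M)\mu$ in place of $\mu$ and
\[
f=\eta(M)\big(b|Du|+\Phi\big),\qquad g=M+\eta(M)\big(\beta|du|+\beta_0|\partial_\n u|+\Theta\big).
\]
Since $\|u\|_Y\le CM$, condition \eqref{Q4} and Lemma~\ref{lower} give
\[
F\le\eps\|u\|_V+C_\eps+\eta(M)\big(\|\Phi\|_{n,\Omega}+\|\Theta\|_{n-1,\bd}\big).
\]
Insert this in Proposition~\ref{key} and absorb the term with $\eps$.
\end{proof}

We can now prove the existence theorem, \cite[Theorem~4.6]{ANPS}.

\begin{thm}\label{main}
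Assume \eqref{Q1}--\eqref{Q4}. Suppose there is $M$ such that $|u|\le M$ for every $\sigma\in[0,1]$ and every solution $u\in V_{n,n-1}$ of \eqref{family}. Then \eqref{QP} has a solution in $V_{n,n-1}$.
\end{thm}

\begin{proof}
For $u\in V$, let $\CP_u$ be the operator $\CP$ with coefficients $a^{ij}(x,u(x))$ and $\alpha^{ij}(x,u(x))$. On a small ball about $x_0$ these are uniformly close to $a^{ij}(x,u(x_0))$ and $\alpha^{ij}(x,u(x_0))$, by \eqref{Q2} and the uniform continuity of $u$. They are therefore in \textit{VMO} by \eqref{Q1}, and $\CP_u\colon V\to Y$ is an isomorphism by Lemma~\ref{principal}. Define
\[
\mathcal Tu=\CP_u^{-1}\mathcal N(u),\qquad\mathcal N(u)=\big(-a(\cdot,u,Du),\ u-\alpha(\cdot,u,Du)\big).
\]
Here $\mathcal N(u)\in Y$ by \eqref{Q3}, the Sobolev embedding and Lemma~\ref{lower}. The equation $u=\sigma\mathcal Tu$ is exactly \eqref{family}, so by Theorem~\ref{apriori} its solutions are bounded in $V$. By (F6), it remains to show that $\mathcal T$ is continuous and compact. Since $V$ is reflexive, it suffices to show that $u_k\rightharpoonup u$ in $V$ implies $\mathcal Tu_k\to\mathcal Tu$ in $V$.

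By compact embedding, $u_k\to u$ uniformly. Then \eqref{Q2} gives $\CP_{u_k}\to\CP_u$ in operator norm, and hence $\CP_{u_k}^{-1}\to\CP_u^{-1}$.

Compactness also gives $Du_k\to Du$ in $L^{2n}(\Omega)$ and in $L^{2q}(\bd)$. So $\mathcal N(u_k)\to\mathcal N(u)$ in measure. By Lemma~\ref{lower}, $bDu_k$ converges in $L^n(\Omega)$, while $\beta\,du_k$ and $\beta_0\partial_\n u_k$ converge in $L^q(\bd)$. Thus \eqref{Q3} bounds $\mathcal N(u_k)$ pointwise by a sequence that converges in $Y$. Vitali's theorem gives $\mathcal N(u_k)\to\mathcal N(u)$ in $Y$, and therefore $\mathcal Tu_k\to\mathcal Tu$.
\end{proof}

\section{Concluding remarks}\label{sec5}

\textbf{1.} Ellipticity bounds only the tangential block of $\boldsymbol\alpha=(\alpha^{ij})$, whereas we took the whole matrix to be bounded. This convention can be dropped as follows.

Let $\bar{\boldsymbol\alpha}$ be the mean of $\boldsymbol\alpha$ over a component of $\bd$. The John--Nirenberg inequality bounds $\boldsymbol\alpha-\bar{\boldsymbol\alpha}$ there in every $L^s$, $s<\infty$, in terms of the \textit{VMO}-modulus. Every direction is tangent to the component at some point, so the $L^1$ norm of the tangential block is a norm on constant symmetric matrices. Ellipticity therefore bounds $\bar{\boldsymbol\alpha}$ as well. In the quasilinear case, \eqref{Q2} gives $|\boldsymbol\alpha(x,z)|\le|\boldsymbol\alpha(x,0)|+C$ for $|z|\le M$.

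In \eqref{chart} we thus have $|e|\le E$ for a fixed function $E\ge1$ that lies in every $L^s$, $s<\infty$. Consequently
\[
\|E\,du\|_{q,\bd}\le\eps\|u\|_{W^2_q(\bd)}+C_\eps\|u\|_{q,\bd}.
\]
This term is absorbed in the proof of \eqref{Pb}. In Step~1 of Proposition~\ref{key} it is added to $h$ and then absorbed.

It remains to replace (F3). Suppose that $Q_1w=0$, $q=n-1$, and that $w$ has a positive maximum at the origin of a chart, with $w\ge c_0>0$ in $B_r$. Aleksandrov's estimate \cite[Theorem~9.1]{GT}, applied to $w-\delta|y|^2$, gives $r^2\le C\|(CE-c_0/\delta)_+\|_{q,B_r}$. This fails as $\delta\to0$. The same holds for $-w$, so $w=0$.

\smallskip
\textbf{2.} Like its original, Theorem~\ref{main} assumes a bound for $\sup|u|$. The sign condition on the normal derivative term is still useful for verifying that bound \cite[Lemma~4.8]{ANPS} and for linear uniqueness \cite[Theorem~3.6]{ANPS}. Those criteria, and the improvement of integrability in \cite[Theorem~3.5]{ANPS}, are neither used nor reproved here.

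\smallskip
\textbf{3.} The authors of \cite{ANPS} ask whether the principal coefficients may depend on the gradient. Lemma~\ref{freeze} relies on the chain rule for functions of $u$ alone, and our argument does not address that question.

\begin{thebibliography}{99}

\bibitem{AC78}
{\sc H. Amann and M. G. Crandall}, {\em On some existence theorems for semi-linear elliptic equations}, Indiana Univ. Math. J., 27 (1978), pp.~779--790.

\bibitem{AN95}
{\sc D. E. Apushkinskaya and A. I. Nazarov}, {\em H\"older estimates of solutions to initial-boundary value problems for parabolic equations of nondivergent form with Wentzel boundary condition}, Amer. Math. Soc. Transl. Ser. 2, 164 (1995), pp.~1--13.

\bibitem{AN00}
{\sc D. E. Apushkinskaya and A. I. Nazarov}, {\em A survey of results on nonlinear Venttsel problems}, Appl. Math., 45 (2000), pp.~69--80.

\bibitem{ANPS}
{\sc D. E. Apushkinskaya, A. I. Nazarov, D. K. Palagachev and L. G. Softova}, {\em Venttsel boundary value problems with discontinuous data}, SIAM J. Math. Anal., 53 (2021), pp.~221--252. Statement numbers refer to arXiv:1907.03017.

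\bibitem{ANPS23}
{\sc D. E. Apushkinskaya, A. I. Nazarov, D. K. Palagachev and L. G. Softova}, {\em Nonstationary Venttsel problems with discontinuous data}, arXiv:2211.09232.

\bibitem{BIN}
{\sc O. V. Besov, V. P. Il'in and S. M. Nikol'ski\u\i}, {\em Integral Representations of Functions and Imbedding Theorems}, Vols. I--II, Winston, Washington, DC, 1978--1979.

\bibitem{CFL93}
{\sc F. Chiarenza, M. Frasca and P. Longo}, {\em $W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc., 336 (1993), pp.~841--853.

\bibitem{GT}
{\sc D. Gilbarg and N. S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Go23}
{\sc A. Goffi}, {\em Interior H\"older and Calder\'on--Zygmund estimates for fully nonlinear equations with natural gradient growth}, arXiv:2312.03522.

\bibitem{Gr}
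{\sc P. Grisvard}, {\em Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{Ka94}
{\sc A. Ka{\l}amajska}, {\em Pointwise multiplicative inequalities and Nirenberg type estimates in weighted Sobolev spaces}, Studia Math., 108 (1994), pp.~275--290.

\bibitem{Lu91}
{\sc Y. Luo}, {\em On the quasilinear elliptic Venttsel' boundary value problem}, Nonlinear Anal., 16 (1991), pp.~761--769.

\bibitem{MS99}
{\sc V. Maz'ya and T. Shaposhnikova}, {\em On pointwise interpolation inequalities for derivatives}, Math. Bohem., 124 (1999), pp.~131--148.

\bibitem{P95}
{\sc D. K. Palagachev}, {\em Quasilinear elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc., 347 (1995), pp.~2481--2493.

\bibitem{Sh95}
{\sc Z. Shen}, {\em $L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier, 45 (1995), pp.~513--546.

\bibitem{Tri}
{\sc H. Triebel}, {\em Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, Amsterdam, 1978.

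\bibitem{Tr80}
{\sc N. S. Trudinger}, {\em Local estimates for subsolutions and supersolutions of general second order elliptic quasilinear equations}, Invent. Math., 61 (1980), pp.~67--79.

\bibitem{V59}
{\sc A. D. Venttsel}, {\em On boundary conditions for multidimensional diffusion processes}, Teor. Veroyatnost. i Primenen., 4 (1959), pp.~172--185.

\end{thebibliography}

\end{document}
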